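# A short proof that cubic graphs of oddness two have normal 6-edge-colorings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fabrici, Lužar, Soták and Švecová proved that every bridgeless cubic graph of oddness at most 2 has a normal 6-edge-coloring. The main part of their proof is a long case analysis that finds two suitable paths between the odd cycles of a 2-factor. We replace it by one inductive invariant: the pairs of edges of a cut that two such paths can reach form a graph of diameter at most 2. The resulting proof is short and self-contained.

## 1. Introduction

Graphs are finite and may have parallel edges. In a proper edge-coloring of a cubic graph, the *palette* of a vertex is the set of three colors on its edges. An edge is *normal* if the palettes of its ends are equal or share exactly one color. The coloring is *normal* if all edges are normal. The *oddness* of a bridgeless cubic graph is the least number of odd cycles in a 2-factor.

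**Theorem 1** (Fabrici, Lužar, Soták and Švecová [1]). *Every bridgeless cubic graph of oddness at most 2 has a normal edge-coloring with at most 6 colors.*

**Previous results.** Jaeger [3] showed that normal 5-edge-colorings are equivalent to Petersen colorings. His conjecture that every bridgeless cubic graph has one was disproved in 2026; see [2, 7]. Seven colors suffice for every bridgeless cubic graph (see [4]). Šámal conjectured that six suffice (see [6]), and to my knowledge this is open. Mazzuoccolo and Mkrtchyan [5] proved it for several classes, including cycle permutation graphs. Mkrtchyan [6] proved it for graphs having a 2-factor with at most two cycles. Theorem 1 contains these two cases, and the only earlier proof I know is the one in [1].

**What is new.** The contribution is a simpler proof of Theorem 1 in full. We keep the plan of [1]: reduce small cuts, find two paths, and color.

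- The main new ingredient is Lemma 5, the diameter invariant. With a short closing argument, it replaces Claim 5 of [1]. The proof of that claim uses a second minimal counterexample, two auxiliary graph constructions and a case analysis four levels deep, with the Petersen graph treated in several branches. Lemma 5 is one induction with three cases, and the Petersen graph appears only at the end.
- One reduction, (C2) below, strengthens and replaces both the triangle reduction and the special 3-cut reduction of [1].

The 2-cut reduction is standard [1, 5, 6]. The contraction step in Lemma 2 is from [1], with a shorter proof. Lemma 3 is the flow construction of [5, 6], applied to two paths as in [1]. All of these are proved here, and no cited result is used.

**Notation.** We write $\delta(Y)$ for the set of edges with exactly one end in a vertex set $Y$. The graph $G/Y$ arises by shrinking $Y$ to one vertex and deleting loops. In a cubic graph, $|\delta(Y)|\equiv|Y|\pmod 2$. A 2-factor meets each cut in an even number of edges and has an even number of odd cycles. In particular, if it has at most three odd cycles, it has at most two.

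## 2. Small cuts

**Lemma 2.** *A counterexample $G$ to Theorem 1 with the fewest vertices satisfies:*

- **(C1)** *$G$ is 3-edge-connected.*
- **(C2)** *If $|\delta(Y)|=3$, then the ends in $Y$ of the edges of $\delta(Y)$ are pairwise nonadjacent.*

*Proof.* Clearly $G$ is connected. Fix a 2-factor $F$ with at most two odd cycles.

**(C1).** Suppose $\delta(Y)=\{u_1v_1,u_2v_2\}$ with $v_1,v_2\in Y$. Then $G-Y+u_1u_2$ and $G[Y]+v_1v_2$ are smaller bridgeless cubic graphs. Each inherits a 2-factor from $F$, which uses the new edge if $F$ uses the cut. This 2-factor has at most one new cycle, so at most three odd cycles. By minimality, both graphs have normal 6-edge-colorings.

Rename colors so that both new edges have color 1, both $u_1$ and $v_1$ have palette $\{1,2,3\}$, and each of $u_2,v_2$ has palette $\{1,2,3\}$ or $\{1,4,5\}$. Giving color 1 to both cut edges yields a normal coloring of $G$, a contradiction.

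**Contraction.** We show that if $|\delta(Y)|=3$, then the bridgeless cubic graph $G/Y$ has oddness at most 2. If $F$ uses two edges of the cut, then $G/Y$ again inherits a 2-factor with at most three odd cycles.

Otherwise $F$ avoids the cut. Both sides have odd order, so each contains exactly one odd cycle of $F$. Let $y$ be the new vertex of $G/Y$, let $F'$ be the part of $F$ outside $Y$, and let $w$ be a vertex of its odd cycle. Choose a matching $J\subseteq F'$ covering all vertices of $G/Y$ except $y$ and $w$.

Consider the subgraph of $G/Y$ formed by $J$ and the edges outside $F'$. In it, $y$ has degree 3, $w$ has degree 1, and all other vertices have degree 2. So it contains a cycle $K$ through $y$. The symmetric difference $F'\triangle K$ is a 2-factor of $G/Y$ containing $F'\setminus J$. Every vertex other than $y,w$ lies on exactly one edge of $F'\setminus J$. Hence every cycle of this 2-factor that avoids $y$ and $w$ is even, as required.

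**(C2).** Suppose $\delta(Y)=\{u_1v_1,u_2v_2,u_3v_3\}$ with $v_i\in Y$ and $v_1v_2\in E(G)$. By (C1), the $v_i$ are distinct, and for $i=1,2$ the third edge $e_i$ at $v_i$ goes to $Y'=Y\setminus\{v_1,v_2\}$. Thus $\delta(Y')=\{e_1,e_2,u_3v_3\}$. By the contraction step and minimality, both
$$G_1=G/Y\qquad\text{and}\qquad G_2=G/(V(G)\setminus Y')$$
have normal 6-edge-colorings.

Rename colors so that $u_1v_1,u_2v_2,u_3v_3$ have colors $1,2,3$ in $G_1$, and $e_1,e_2,u_3v_3$ have colors $2,1,3$ in $G_2$. By permuting $4,5,6$ in each graph, arrange that each of $u_3,v_3$ has palette $\{1,2,3\}$ or $\{3,4,5\}$.

Combine the colorings and give $v_1v_2$ color 3. The edge $u_3v_3$ is normal by the choice of palettes. All other edges are normal because $v_1$ and $v_2$, like the two contracted vertices, have palette $\{1,2,3\}$. This is a contradiction. ∎

## 3. Two paths give a coloring

In Sections 3 and 4, $G$ is a cubic graph and $F$ is a 2-factor with exactly two odd cycles, $A$ and $B$. Let $M=E(G)\setminus F$. Let $H$ be obtained by contracting each cycle of $F$. Its *nodes* are the cycles of $F$, and its edge set is $M$. The *ends* of an edge always mean its two vertices in $G$.

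Two paths in $H$ *conflict* on a cycle $C$ of $F$ if some edge of $C$ joins an end of an edge of one path to an end of an edge of the other. A *good pair* consists of two edge-disjoint $A$–$B$ paths in $H$ that conflict on no cycle. The two paths may share nodes.

**Lemma 3.** *If there is a good pair $P,Q$, then $G$ has a normal 6-edge-coloring.*

*Proof.* Write $\mathbb Z_2^2=\{0,\alpha,\beta,\gamma\}$, and let $m_v$ be the edge of $M$ at $v$. Define $g:M\to\mathbb Z_2^2$ to be $\alpha$ on $P$, $\beta$ on $Q$, and $\gamma$ elsewhere.

For each cycle $C$ of $F$ we have $\sum_{v\in C}g(m_v)=0$. Indeed, for the constant function $\gamma$ this sum is $\gamma$ at $A$ and $B$, and $0$ elsewhere. We obtain $g$ by adding $\beta$ along $P$ and $\alpha$ along $Q$. This adds $\gamma$ to the sums at $A$ and $B$ and leaves the others unchanged.

Going around each cycle, we can therefore extend $g$ to $F$ so that the two edges of $F$ at each vertex $v$ have values differing by $g(m_v)\ne0$. Color each edge of $F$ by its value. Color the edges of $P\cup Q$ red and the other edges of $M$ blue. This is a proper coloring with at most six colors.

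For $e\in M$, the palette at either end consists of the color of $e$ and a coset of $\{0,g(e)\}$. Cosets are equal or disjoint, so $e$ is normal.

For $e=uv\in F$, the palette at $u$ consists of $g(e)$, $g(e)+g(m_u)$ and the color of $m_u$, and likewise at $v$. If $g(m_u)=g(m_v)$, the palettes are equal. Otherwise, since there is no conflict, one of $m_u,m_v$ is red and the other is blue. The palettes then share only $g(e)$. ∎

## 4. Finding the paths

**Proposition 4.** *If $G$ satisfies (C1) and (C2), then there is a good pair or $G$ is the Petersen graph.*

Assume (C1) and (C2) throughout this section. A *region* is a set $X$ of nodes such that $A\in X$, $B\notin X$ and $H[X]$ is connected. Let $\delta(X)\subseteq M$ be the set of edges leaving $X$. Since $X$ contains exactly one odd cycle, $|\delta(X)|$ is odd. By (C1) it is at least 3.

Two edges $e,f\in\delta(X)$ are *linked in $X$* if $H$ has two edge-disjoint paths that

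- start at $A$,
- stay in $X$ until their last edges, which are $e$ and $f$, and
- conflict on no cycle in $X$.

Let $L(X)$ be the simple graph with vertex set $\delta(X)$ whose edges are the linked pairs. Let $\overline L(X)$ be its complement.

**Lemma 5.** *For every region $X$, the graph $L(X)$ has diameter at most 2.*

Call a simple graph *sparse* if it has at least five vertices and maximum degree at most 2, or three vertices and at most one edge. For each edge of a sparse graph, some third vertex is adjacent to neither end. Hence **the complement of a sparse graph has diameter at most 2**.

*Proof of Lemma 5.* We use induction on $|X|$. Among the nodes of $X$ incident with $\delta(X)$, choose $Z$ farthest from $A$ in $H[X]$.

**Case 1: $Z=A$.** Every edge of $\delta(X)$ has an end on $A$. Two such edges are linked, by one-edge paths, unless these ends are consecutive on $A$. So $\overline L(X)$ is a subgraph of the cycle $A$. It is sparse, by (C2) when $|\delta(X)|=3$.

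In the other two cases $Z\ne A$. Let $X'$ be the node set of the component of $H[X]-Z$ containing $A$, and put $D=X\setminus X'$. Then $X'$ is a smaller region, so $L(X')$ has diameter at most 2. The graph $H[D]$ is connected, and its nodes other than $Z$ are farther from $A$ than $Z$ is. So every edge leaving $D$ has an end on $Z$. Write
$$\delta(X')=I\cup T,\qquad \delta(X)=O\cup T,$$
where $I$ consists of the edges from $X'$ into $Z$, $O$ of the edges from $Z$ out of $X$, and $T$ of the edges common to both cuts. Both $I$ and $O$ are nonempty.

**Case 2: $T\ne\emptyset$.** Pairs in $T$ that are linked in $X'$ remain linked in $X$. Moreover:

> (1) If $t\in T$ is linked in $X'$ to some edge of $I$, then $t$ is linked in $X$ to every edge of $O$.

To see this, extend the path that enters $Z$ by the chosen edge of $O$. The other path avoids $Z$, so no conflict arises.

Fix $o\in O$. The map $I\cup T\to\{o\}\cup T$ that sends $I$ to $o$ and fixes $T$ is onto. It takes linked edges to linked or equal edges. Hence $\{o\}\cup T$ induces a subgraph of $L(X)$ of diameter at most 2. Finally, since $L(X')$ is connected, (1) applies to some $t\in T$. This $t$ is a common neighbor of any two members of $O$.

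**Case 3: $T=\emptyset$.** We show that $\overline L(X)$ is sparse and is not a cycle.

Identify the edges of $I$ and $O$ with their ends on $Z$. These sets are disjoint and have odd size at least 3, so $Z$ has length at least 6. Write $N(v)$ for the pair of neighbors of $v$ on $Z$.

Each of $Z[I]$ and $Z[O]$ is a disjoint union of at least two paths. Indeed, if $Z[I]$ were a single path, only two edges would leave the set formed by this path and the cycles in $X'$, contrary to (C1). The same argument applies to $Z[O]$ and the cycles outside $X$.

*There are two distinct edges $p,q$ of $L(X')$ that are not edges of $Z$.* Otherwise $L(X')$ has at most $(|I|-2)+1$ edges and maximum degree at most 3. Having diameter at most 2, it is then a star on at most four vertices. So $|I|=3$. But then (C2) shows that neither edge of the star is an edge of $Z$, a contradiction.

Now suppose that distinct $y,y'\in O$ are neither linked in $X$ nor adjacent on $Z$. Write $p=\{x,x'\}$. The two paths ending with $x,x'$ can be extended by $y,y'$ in either order, and both choices must conflict on $Z$. So $Z$ contains one of the edges $xy',x'y$ and one of the edges $xy,x'y'$. It follows that

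> (2) $N(z)=\{y,y'\}$ for some $z\in p$, or $p=N(y)$, or $p=N(y')$.

The same holds for $q$. There are two possibilities.

- If $y,y'$ have a common neighbor $z$ on $Z$, it is unique, and (2) puts it in both $p$ and $q$. So $p\cap q=\{z\}$ and $\{y,y'\}=N(z)$.
- If they have none, then (2) gives $\{p,q\}=\{N(y),N(y')\}$, and $p\cap q=\emptyset$.

Thus $p$ and $q$ determine the pair $\{y,y'\}$, and both $y$ and $y'$ have a neighbor in $I$. Consequently $\overline L(X)$ is contained in $Z[O]$ plus at most one edge, and that edge joins vertices of degree at most 1 in $Z[O]$. So $\overline L(X)$ has maximum degree at most 2 and fewer than $|O|$ edges. If $|O|=3$, it has at most one edge by (C2). Hence it is sparse and is not a cycle. ∎

*Proof of Proposition 4.* Suppose there is no good pair.

**Both odd cycles are 5-cycles.** Call a region $X$ *two-sided* if $Y=V(H)\setminus X$ also induces a connected graph. Then Lemma 5 applies to $Y$ with $A$ and $B$ exchanged. No pair is linked in both $X$ and $Y$, since the paths would join to form a good pair. So $L(Y)\subseteq\overline L(X)$, and therefore

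> (3) $\overline L(X)$ has diameter at most 2 for every two-sided region $X$.

The only sparse graph of diameter at most 2 is the 5-cycle. So a two-sided region never falls under Case 3. If it falls under Case 1, then $A$ is a 5-cycle and each of its vertices is an end of an edge of $\delta(X)$. This forces $X=\{A\}$.

The nodes outside the component of $H-A$ containing $B$ form a two-sided region that falls under Case 1. Hence $A$ is a chordless 5-cycle and $H-A$ is connected. By symmetry, the same holds for $B$.

**There are no other cycles.** Suppose $H-A-B$ is nonempty. Any component of it sends at least three edges to $A\cup B$, so by symmetry we may assume that some component sends at least two to $A$. Choose a minimal two-sided region $X$ such that some component of $H[X]-A$ sends at least two edges to $A$. It exists because $V(H)\setminus\{B\}$ qualifies.

Since $X\ne\{A\}$, it falls under Case 2, and we use the notation of that case. The region $X'$ is two-sided, because $H[D]$ is connected and $O\neq\emptyset$. By minimality, each component of $H[X']-A$ sends exactly one edge to $A$.

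Number the vertices of $A$ cyclically $1,\dots,5$. Give $e\in\delta(X')$ the label $i$ if $e$, or the component of $H[X']-A$ that $e$ leaves, is attached to $A$ at $i$. All five labels occur, since $A$ is chordless and $G$ has no bridge. Edges whose labels differ by $\pm2$ modulo 5 are linked in $X'$, because paths to them share no node of $X'$ except $A$.

By the choice of $X$, the set $I$ contains edges $s,s'$ with different labels. By symmetry, let $s$ have label 1 and let $s'$ have label 2 or 3. Choose $t\in\delta(X')$ with label 4. Then $t$ is linked to $s$. Also, every edge of $\delta(X')$ is linked to one of $s,s',t$: labels 3 and 4 to $s$, label 5 to $s'$, and labels 1 and 2 to $t$. Now apply (1).

- If $t\in I$, every edge of $T$ is linked in $X$ to every edge of $O$. So $\overline L(X)$ is disconnected.
- If $t\in T$, take $o\in O$. Then $o$ and $t$ are linked in $X$, and every other edge of $\delta(X)$ is linked to one of them. So their distance in $\overline L(X)$ exceeds 2.

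Both outcomes contradict (3).

Thus $G$ consists of the 5-cycles $A$ and $B$ and a perfect matching between them. As there is no good pair, nonconsecutive vertices of $A$ are matched to consecutive vertices of $B$. So $G$ is the Petersen graph. ∎

## 5. Proof of Theorem 1

Let $G$ be a counterexample with the fewest vertices, and let $F$ be a 2-factor with at most two odd cycles. If $F$ has no odd cycle, then $G$ has a 3-edge-coloring, which is normal. So $F$ has exactly two odd cycles. By Lemma 3 there is no good pair. By Lemma 2 and Proposition 4, $G$ is the Petersen graph.

View its vertices as the 2-subsets of $\{1,\dots,5\}$, adjacent when disjoint. Color each edge by the element that lies in neither end. The palette of a vertex is then its complement, so the palettes of adjacent vertices share exactly one color. This coloring is normal, a contradiction. ∎
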